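\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[OT2,OT1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{\overline{\mathfrak{p}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
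\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ad}{\mathrm{ad}^0}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}

\begin{document}
\title[The $p$-converse for ring class twists]{On the $p$-converse theorem for ring class twists of semistable elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be a semistable elliptic curve of conductor $N$ and $K$ an imaginary quadratic field in which all primes dividing $2N$ split. We prove a $p$-converse to the theorems of Gross--Zagier, Zhang, Bertolini--Darmon and Nekov\'a\v{r} for the twist of $E/K$ by a ring class character $\chi$ of arbitrary order and of any conductor prime to $N$. It follows that $L(E/K,\chi,s)$ has a simple zero at $s=1$ if and only if the $\chi$-part of the Mordell--Weil group has rank one and the $\chi$-part of the Tate--Shafarevich group is finite.
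\end{abstract}

\maketitle

\section{Statement of the main result}

Fix an elliptic curve $E/\Q$ of conductor $N$ and minimal discriminant $\Delta_E$, an imaginary quadratic field $K$ of discriminant $-D$, and a ring class character $\chi$ of $K$ of conductor $c$. Thus $\chi$ is a primitive character of $G=\Gal(K[c]/K)$, where $K[c]$ is the ring class field of conductor $c$. For a $G$-module $B$ we put $B_\chi=(B\otimes_\Z\Z[\chi])^G$, with $G$ acting on $\Z[\chi]$ through $\chi$.

Given a prime $p$, we fix an isomorphism $\C\simeq\C_p$ and a finite extension $\Phi/\Q_p$ containing the values of $\chi$, and we write $V=T_pE\otimes\Phi$. Kummer theory places the Bloch--Kato Selmer group of $V\otimes\chi$ in an exact sequence
\begin{equation}\label{eq:kummer}
0\to E(K[c])_\chi\otimes_{\Z[\chi]}\Phi\to\Sel(K,V\otimes\chi)\to\big(T_p\Sha(E/K[c])\otimes\Phi(\chi)\big)^G\to0 .
\end{equation}
When the primes dividing $N$ split in $K$ and $(c,N)=1$, there is a Heegner point $y_c\in E(K[c])$, and we set $y_\chi=\sum_{\sigma\in G}\sigma(y_c)\otimes\chi(\sigma)\in E(K[c])_\chi$. The formula of Gross--Zagier and Zhang \cite{GZ86,Zha01}, in the form \cite[Theorem 1.1]{CST14}, gives
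\begin{equation}\label{eq:GZ}
y_\chi\text{ is non-torsion}\iff\ord_{s=1}L(E/K,\chi,s)=1 .
\end{equation}
For $E$ without complex multiplication, Bertolini--Darmon \cite{BD90} and Nekov\'a\v{r} \cite{Nek07} proved
\begin{equation}\label{eq:BD}
y_\chi\text{ is non-torsion}\ \Longrightarrow\ \rk_{\Z[\chi]}E(K[c])_\chi=1,\quad\#\Sha(E/K[c])_\chi<\infty .
\end{equation}
Our main result goes in the opposite direction.

\begin{thm}\label{thm:main}
Suppose that $E$ is semistable and that
\begin{enumerate}
\item[(Heeg)] every prime dividing $2N$ splits in $K$, and $(c,N)=1$,
\item[(ord)] $p\geq11$ is a good ordinary prime for $E$ which splits in $K$ and does not divide $c\,\varphi(N)\prod_{\ell\mid N}\ord_\ell(\Delta_E)$, and
\item[(dim1)] $\dim_\Phi\Sel(K,V\otimes\chi)=1$.
\end{enumerate}
Then $y_\chi$ is non-torsion. Hence $\ord_{s=1}L(E/K,\chi,s)=1$, the module $E(K[c])_\chi$ has rank one, and $\Sha(E/K[c])_\chi$ is finite.
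\end{thm}

A semistable curve has no complex multiplication, so the primes satisfying (ord) have density $1/2$. Choosing one of them and using \eqref{eq:kummer}--\eqref{eq:BD}, we get an equivalence in which $p$ no longer appears.

\begin{cor}\label{cor:equivalence}
If $E$ is semistable and {\rm(Heeg)} holds, then
\[
\rk_{\Z[\chi]}E(K[c])_\chi=1,\ \ \#\Sha(E/K[c])_\chi<\infty\iff\ord_{s=1}L(E/K,\chi,s)=1 .
\]
\end{cor}

A complex cubic field $F$ has discriminant $-Dc^2$, and $\mathrm{Ind}_F^\Q\mathbf{1}=\mathbf{1}\oplus\mathrm{Ind}_K^\Q\chi$ for a cubic ring class character $\chi$ of conductor $c$ of its quadratic resolvent $K$. Theorem \ref{thm:main} therefore produces points over cubic fields, whatever the rank of $E$ over $\Q$ may be.

\begin{cor}\label{cor:cubic}
Let $E$ be semistable and $F$ a complex cubic field for which {\rm(Heeg)} and {\rm(ord)} hold. If $\cork_{\Z_p}\Sel(F,E[p^\infty])=\cork_{\Z_p}\Sel(\Q,E[p^\infty])+1$, then
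\[
\rk E(F)=\rk E(\Q)+1,\qquad\ord_{s=1}L(E/F,s)=\ord_{s=1}L(E/\Q,s)+1 .
\]
\end{cor}

\begin{rem}
\begin{enumerate}
\item Nothing is assumed on the order of $\chi$, on the decomposition in $K$ of the primes dividing $c$, or on the localization of $\Sel(K,V\otimes\chi)$ at $p$.
\item We do not obtain the converse for every triple $(E,K,\chi)$. Semistability and the splitting of $2$ are inherited from the work of Castella--Liu--Wan (Theorem \ref{thm:CLW}), and Heegner points on Shimura curves are not treated.
\end{enumerate}
\end{rem}

For trivial $\chi$, the first general converse theorems are due to Skinner \cite{Ski20} and W.~Zhang \cite{Zha14}. They were extended in \cite{Wan21,BCK21,Swe,BCS25}, among other works. A $p$-converse for all $E/\Q$ and all $p$ has recently been announced by OpenAI \cite{OAI26}; see the account of Burungale--Tian \cite{BT26}. This also covers quadratic $\chi$, since $L(E/K,\chi,s)$ then factors into the $L$-functions of two quadratic twists of $E$. There is no such factorization when $\chi^2\neq1$ and $E$ is non-CM.

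Converse theorems for CM forms are proved in \cite{BT20,Cas24}, and the rank zero converse for twists by Hecke characters in \cite{Wan19}. Castella--Sano \cite[Appendix]{CS26} prove twisted anticyclotomic main conjectures, under certain hypotheses, for ring class extensions whose conductor is admissible in their sense. As far as we know, Corollary \ref{cor:equivalence} is the first rank one converse for non-CM curves that applies to all ring class characters of conductor prime to $N$.

The difficulty lies in the lower bound for Selmer groups. The divisibilities of \cite{SU14,BCS25} concern the branch of the trivial character. That of Castella--Liu--Wan \cite{CLW22} allows the branch of $\chi$, but it needs a prime of bad reduction which does not split in $K$. Such a prime is excluded by (Heeg), and we cannot move to another field because $K$ is determined by $\chi$. We remove this requirement in Theorem \ref{thm:divisibility}. To do so we write $E$ as a $p$-adic limit of newforms which are Steinberg at a bounded number of inert primes, and we show that the two-variable divisibility survives in the limit.

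The approximating forms come from Ramakrishna's lifting method \cite{Ram02}, as in Khare \cite{Kha04}. Level raising was brought to converse theorems by W.~Zhang \cite{Zha14}, and was used modulo $p^n$ by Sweeting \cite{Swe}. The passage to the limit with Fitting ideals follows Skinner \cite{Ski16}. The descent in \S\ref{sec:proof} adapts an argument of Wan \cite{Wan21}; see also \cite{BCK21}.

\section{Preliminaries}

From now on $E$ is semistable with newform $f$, and (Heeg) and (ord) are in force. Since $2$ splits in $K$, the integer $D$ is odd and $D>3$. The representation $\rho:G_\Q\to\GL_2(\Z_p)$ on $T_pE$ is surjective, by \cite[Theorem 4]{Maz78} and Serre's lifting lemma. Its reduction $\overline\rho$ is ramified at every $\ell\mid N$, by the theory of the Tate curve. The field $K$ is linearly disjoint from $\Q(E[p^\infty])$, because $D$ is prime to $Np$.

\subsection{Characters and Iwasawa algebras}
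Write $p\cO_K=\fp\fpb$, with $\fp$ induced by $K\subset\C\simeq\C_p$. Let $\epsilon$ be the cyclotomic character and $\omega$ the Teichm\"uller character. We denote by $\Fr_v$ a geometric Frobenius, normalize class field theory geometrically, and identify algebraic Hecke characters with their $p$-adic avatars. A Hecke character $\lambda$ has type $(a,b)$ if $\lambda_\infty(z)=z^a\overline z^b$. Then $\lambda((\alpha))=\alpha^{-a}\overline\alpha^{-b}$ for $\alpha\equiv1$ modulo its conductor.

Let $\Gamma=\Gamma^+\times\Gamma^-$ be the Galois group of the $\Z_p^2$-extension of $K$, decomposed under complex conjugation, and let $\Psi:G_K\to\Gamma$ be the projection. Let $\cO$ be the ring of integers of $\Phi$, and put
\[
\Lambda=\cO[[\Gamma]]=\cO[[X,Y]],\quad\Lambda^+=\cO[[\Gamma^+]]=\cO[[X]],\quad\Lambda^-=\cO[[\Gamma^-]]=\cO[[Y]].
\]
We also view $\Lambda^-$ as the quotient $\Lambda/(X)$. With $\cO^\ur$ the completed maximal unramified extension of $\cO$, set $\Lambda^\ur=\cO^\ur[[X,Y]]$. Let $\cR$ be the ring obtained from $\Lambda^\ur$ by inverting all non-zero elements of $\cO^\ur[[X]]$.

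We call a newform $g\in S_2(\Gamma_0(N_g))$ \emph{allowable} if $N_g$ is square-free and prime to $pDc$, its Fourier coefficients lie in $\Z_p$, and its residual representation is $\overline\rho$. Such a form is ordinary at $p$, and $f$ is allowable. Let $T_g$ be the associated Galois lattice with determinant $\epsilon$, and put
\[
\bT_g=T_g\otimes_{\Z_p}\Lambda(\chi\Psi),\qquad\bW_g=\Hom_{\mathrm{cont}}(\bT_g,\mu_{p^\infty}).
\]
If $q\nmid pc$ is inert in $K$ and $\Fr_q$ is the Frobenius of $q\cO_K$, then $\chi(\Fr_q)=1$ and $\Psi(\Fr_q)\in\Gamma^+$. For a square-free product $Q$ of such primes, the Euler factor
\[
P_Q(g)=\prod_{q\mid Q}\det\big(1-\Fr_q\mid\bT_g^{I_q}\big)
\]
is thus a non-zero element of $\Lambda^+$, and hence a unit of $\cR$.

\subsection{Selmer modules}
Let $\mathcal X_g$ be the Pontryagin dual of the group of classes in $\rH^1(K,\bW_g)$ that are unramified at every prime other than $\fp$. We need a variant which behaves well under congruences. For a finite set $\Sigma$ of primes of $K$ containing those that divide $pcN_g$, put
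\[
C_g^\Sigma=\Cone\Big(\RG(G_{K,\Sigma},\bT_g)\to\bigoplus_{v\in\Sigma,\ v\neq\fpb}\RG(K_v,\bT_g)\Big)[-1],\qquad M_g^\Sigma=\rH^2(C_g^\Sigma).
\]
The characteristic ideal of a non-torsion module is taken to be zero.

\begin{lem}\label{lem:selmer}
Let $g$ be allowable.
\begin{enumerate}
\item We have $\rH^i(C_g^\Sigma)=0$ for $i>2$. The $\Lambda$-module $M_g^\Sigma/p^n$ depends only on $\Sigma$ and on the Galois module $T_g/p^n$.
\item $\Fitt_\Lambda(M_g^\Sigma)\subset\mathrm{char}_\Lambda(\mathcal X_g)$.
\item If $Q$ is a square-free product of inert primes outside $\Sigma$, and $\Sigma'$ is obtained by adding these primes to $\Sigma$, then $P_Q(g)\Fitt_\Lambda(M_g^\Sigma)\subset\Fitt_\Lambda(M_g^{\Sigma'})$.
\end{enumerate}
\end{lem}

\begin{proof}
By Poitou--Tate duality \cite[Chapters 5 and 6]{Nek06}, $\rH^i(C_g^\Sigma)$ is the Pontryagin dual of $\rH^{3-i}$ of $\Cone(\RG(G_{K,\Sigma},\bW_g)\to\RG(K_{\fpb},\bW_g))[-1]$. As $\overline\rho|_{G_K}$ is absolutely irreducible, $\rH^0(K,\bW_g)=0$, so $\rH^i(C_g^\Sigma)=0$ for $i>2$. Top cohomology commutes with base change, and (1) follows. We also obtain an exact sequence
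\begin{equation}\label{eq:dualM}
0\to\rH^0(K_{\fpb},\bW_g)\to(M_g^\Sigma)^\vee\to\rH^1(G_{K,\Sigma},\bW_g)\to\rH^1(K_{\fpb},\bW_g).
\end{equation}

The classes in $\mathcal X_g^\vee$ that are trivial at $\fpb$ come from $(M_g^\Sigma)^\vee$. So (2) follows by comparing lengths at height one primes, once we know that $\rH^1_\ur(K_{\fpb},\bW_g)$ has pseudo-null dual. This group is a subquotient of $\bW_g$ on which $G_{K_{\fpb}}$ acts trivially. By the Cayley--Hamilton theorem it is killed by $\det(1-\epsilon(\sigma)\sigma^{-1}\mid\bT_g)$ for every $\sigma\in G_{K_{\fpb}}$. The image of $G_{K_{\fpb}}$ in $\Gamma$ is open, so we can take $\Psi(\sigma)$ to be a non-trivial element of $\Gamma^+$ or of $\Gamma^-$. The resulting determinants lie in $\cO[[X]]$ and in $\cO[[Y]]$, and neither is divisible by the uniformizer of $\cO$. They are therefore coprime, as required.

At a prime $q\mid Q$ the dual of $\rH^1(I_q,\bW_g)^{\Fr_q=1}$ is $\bT_g/(\Fr_q-1)\bT_g$. Comparing \eqref{eq:dualM} for $\Sigma$ and $\Sigma'$ gives an exact sequence
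\[
\bigoplus_{q\mid Q}\bT_g/(\Fr_q-1)\bT_g\to M_g^{\Sigma'}\to M_g^\Sigma\to0,
\]
which implies (3).
\end{proof}

\subsection{The two-variable $p$-adic $L$-function}
Let $\pi_{g,p}$ be the local component at $p$ of the unitary automorphic representation of $g$. A superscript $(m)$ on an $L$-function means that the Euler factors at the primes dividing $m$ are omitted.

\begin{thm}[Castella--Liu--Wan]\label{thm:CLW}
Let $g$ be allowable.
\begin{enumerate}
\item There is $L_g\in\Frac(\Lambda^\ur)$, the quotient of an element of $\Lambda^\ur$ by finitely many Euler factors at primes not dividing $p$, with the following property. If $\tau$ is a character of $\Gamma$ and $\lambda=\chi\tau$ is a Hecke character of type $(a,b)$ with $a\leq-1$ and $b\geq-a$, then
\[
L_g(\tau)=\Big(\frac{\Omega_p}{\Omega_\infty}\Big)^{2(b-a)}\frac{b!\,(b-1)!}{(2\pi i)^{2b+1}}\;\gamma_p\big(\tfrac12,\pi_{g,p}\times\lambda_{\fpb}^{-1}\big)\,L^{(p)}(g/K,\lambda,1).
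\]
Here $\Omega_p$ and $\Omega_\infty$ are CM periods, independent of $g$.
\item If some prime dividing $N_g$ does not split in $K$, then $\mathrm{char}_\Lambda(\mathcal X_g)\subset L_g\cR$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1), which rests on the construction of Eischen--Wan, is stated in \cite[\S1]{CLW22}. Part (2) is the main result of that paper \cite[Theorem 8.2.1]{CLW22}. We use the branch of the character $\xi=\chi\omega$, and we have twisted their variable by the character $\epsilon\omega^{-1}$ of $\Gamma$. This twist preserves $\cR$. Their remaining hypotheses hold: $g$ has weight two and square-free level prime to $p$, its Satake parameters at $p$ are distinct since it is ordinary, $\overline\rho|_{G_K}$ is irreducible, and both $p$ and $2$ split in $K$.
\end{proof}

\subsection{Heegner classes}
Let $T^+\subset T_pE$ be the ordinary line at a prime above $p$. Put $\bT_{\mathrm{ac}}=\bT_f\otimes_\Lambda\Lambda^-$, and let $\bT^+_{\mathrm{ac}}\subset\bT_{\mathrm{ac}}$ be the line defined by $T^+$. The next theorem extends the formula of Bertolini--Darmon--Prasanna \cite{BDP13}.

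\begin{thm}[Castella--Hsieh]\label{thm:CH}
After enlarging $\Phi$ if necessary, there are $\mathscr L\in\cO^\ur[[Y]][1/p]$ and a class $\kappa\in\rH^1(K,\bT_{\mathrm{ac}})[1/p]$, unramified outside $pcN$, with the following properties.
\begin{enumerate}
\item There are constants $c_0,w_0\in\C_p^\times$ such that, whenever $\tau$ is a character of $\Gamma^-$ and $\lambda=\chi\tau$ is a Hecke character of type $(-b,b)$, $b\geq1$, with conductor prime to $p$, the value $\mathscr L(\tau)^2$ is a $p$-adic unit times
\[
c_0w_0^b\,b!\,(b-1)!\,\big(1-a_p(f)p^{-1}\lambda(\fp)+p^{-1}\lambda(\fp)^2\big)^2L(f/K,\lambda,1).
\]
\item $\mathscr L\neq0$.
\item For $v\mid p$, the class $\mathrm{loc}_v(\kappa)$ comes from $\rH^1(K_v,\bT^+_{\mathrm{ac}})[1/p]$. The specialization of $\kappa$ at $Y=0$ is a multiple of the Kummer class of $y_\chi$.
\item There is a $\Lambda^-$-linear map $\mathrm{Log}$ from $\rH^1(K_\fp,\bT^+_{\mathrm{ac}})$ to the ring of analytic functions on the disc $|Y|<1$ such that $\mathrm{Log}(\mathrm{loc}_\fp(\kappa))=\mathscr L$.
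\end{enumerate}
\end{thm}

\begin{proof}
Take an everywhere unramified anticyclotomic Hecke character $\psi_0$ of type $(1,-1)$, and apply \cite{CH18} in weight two with $\psi=\chi^{-1}\psi_0$. Their Hypothesis (H) follows from (Heeg) and (ord). In their notation $\mathscr L(\tau)=\mathscr L_{\fp,\psi}(f)(\psi_0^{-1}\tau^{-1})$. Parts (1) and (2) are the interpolation formula and the non-vanishing theorem of \cite[\S3]{CH18}; the latter relies on \cite{Hsi14}. We have absorbed the periods and the elementary factors into $c_0w_0^b$. The class $\kappa$ is the Iwasawa cohomology class of $p$-stabilized Heegner points of conductors $cp^n$ from \cite[\S5]{CH18}. Part (4) is the explicit reciprocity law \cite[Theorem 5.7]{CH18}, with Perrin-Riou's logarithm rescaled by a unit.
\end{proof}

Let $S$ be the localization of $\Lambda^\ur$ at the prime ideal $(X,Y)$ of the trivial character. It is a regular local ring of dimension two.

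\begin{lem}\label{lem:comparison}
We have $L_f\in S$ and $L_f(0,Y)\neq0$, and $\ord_{Y=0}L_f(0,Y)=2\ord_{Y=0}\mathscr L$.
\end{lem}

\begin{proof}
By the Hasse bound, the inverse Euler factors of $L(E/K,\chi,s)$ do not vanish at $s=1$. Hence $L_f\in S$.

Choose a character $\tau_0$ of $\Gamma^-$ which is an everywhere unramified Hecke character of type $(-b_0,b_0)$ with $b_0\geq1$, and put $\tau_k=\tau_0^{p^k}$. For $\lambda=\chi\tau_k$ we have $\lambda_{\fpb}^{-1}=\lambda_\fp$, so
\begin{multline*}
\gamma_p\big(\tfrac12,\pi_{f,p}\times\lambda_{\fpb}^{-1}\big)L^{(p)}(f/K,\lambda,1)\\
=\big(1-a_p(f)p^{-1}\lambda(\fp)+p^{-1}\lambda(\fp)^2\big)^2L(f/K,\lambda,1).
\end{multline*}
The two interpolation formulas give $|L_f(\tau_k)|=c_1w_1^{p^k}|\mathscr L(\tau_k)|^2$ for large $k$, with positive real constants $c_1$ and $w_1$. In particular $L_f(0,Y)\neq0$.

Let $d$ be the order at $Y=0$ of $L_f(0,Y)/\mathscr L^2$. For large $k$, $|Y(\tau_k)|$ is a constant multiple of $p^{-k}$. So $w_1^{p^k}$ is a constant multiple of $p^{-kd}$ for large $k$, which forces $w_1=1$ and $d=0$.
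\end{proof}

\section{The divisibility without a non-split prime}

Let $\Sigma_0$ be the set of primes of $K$ dividing $pcN$. This section is devoted to the following result.

\begin{thm}\label{thm:divisibility}
$\Fitt_\Lambda(M_f^{\Sigma_0})\subset L_f\cR$.
\end{thm}

We first construct the approximating forms. Fix $u\in\Z_p^\times$ which is not a root of unity and satisfies $u\not\equiv\pm1\pmod p$.

\begin{prop}\label{prop:approximation}
There is an integer $m\geq1$ such that for every $n\geq1$ we can find
\begin{enumerate}
\item a product $Q_n$ of $m$ distinct primes $q\nmid pcN$, each inert in $K$, with $q\equiv u$ and $a_q(f)\equiv1+u\pmod{p^n}$, and
\item an allowable newform $g_n$ of level $NQ_n$ with $T_{g_n}/p^n\simeq T_f/p^n$.
\end{enumerate}
Moreover, $a_j(g_n)\equiv a_j(f)\pmod{p^n}$ for all $j$ prime to $pQ_n$.
\end{prop}

\begin{proof}
We use Ramakrishna's method \cite{Ram02}, in the form given in \cite[\S1]{Tay03}. Fix $n$ and put $F_n=K(E[p^n])$, so that $\Gal(F_n/\Q)=\GL_2(\Z/p^n)\times\Gal(K/\Q)$. Choose $\sigma\in G_\Q$ which is non-trivial on $K$ and has $\rho(\sigma)=\mathrm{diag}(u,1)$. Let $\mathcal P_n$ be the set of primes $q\nmid pcND$ whose arithmetic Frobenius in $\Gal(F_n/\Q)$ is conjugate to $\sigma$. These primes satisfy the conditions in (1).

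Let $\ad$ be the trace zero adjoint of $\overline\rho$. For a square-free product $Q$ of primes in $\mathcal P_n$, consider the lifts of $\overline\rho$ with determinant $\epsilon$ which are unramified outside $pNQ$, flat at $p$, unipotent on inertia at $\ell\mid N$, and of the shape $\left(\begin{smallmatrix}\epsilon&*\\0&1\end{smallmatrix}\right)$ at $q\mid Q$. The representation $\rho\bmod p^n$ is one of them.

Each of these local conditions is liftable. Its tangent space has dimension $h^0(\Q_v,\ad)$ for $v\mid NQ$, and $h^0(\Q_p,\ad)+1$ at $p$. At $q\mid Q$, neither the tangent space nor its annihilator in $\rH^1(\Q_q,\ad(1))$ contains a non-zero unramified class. For these facts see \cite[Chapter 2]{DDT97} and \cite[\S1]{Tay03}; they use that $\overline\rho$ is ramified at $\ell\mid N$ and that $q\not\equiv\pm1\pmod p$. By the Greenberg--Wiles formula, the associated Selmer group $\mathcal S_Q\subset\rH^1(\Q,\ad)$ and the dual Selmer group $\mathcal S_Q^*\subset\rH^1(\Q,\ad(1))$ have the same dimension.

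Suppose that they are non-zero, and take $0\neq x\in\mathcal S_Q$ and $0\neq y\in\mathcal S_Q^*$. We claim that $x$ and $y$ remain non-zero on $G_{F_n}$. The group $\rH^1(\Gal(F_n/\Q),\ad(1))$ vanishes because a central element acts by a non-trivial scalar. Next, $\rH^1(\GL_2(\F_p),\ad)=0$ since $p\geq7$ \cite[Lemma 2.48]{DDT97}. The kernel of $\GL_2(\Z/p^n)\to\GL_2(\F_p)$ has Frattini quotient $M_2(\F_p)$ when $n\geq2$. So a non-zero class in $\rH^1(\GL_2(\Z/p^n),\ad)$ would split the surjection from $\GL_2(\Z/p^2)/(1+p\Z)$ to $\GL_2(\F_p)$. This is impossible, because the $p$-th power of any lift of a transvection is non-scalar modulo $p^2$. The claim follows.

As $\ad$ and $\ad(1)$ are irreducible, the homomorphisms $x|_{G_{F_n}}$ and $y|_{G_{F_n}}$ are surjective. The $\sigma$-coinvariants of both modules are one-dimensional. For $h\in G_{F_n}$ we have $x(h\sigma)=x(h)+x(\sigma)$, so $x(h\sigma)$ vanishes in the coinvariants only when $h$ lies in one coset of a subgroup of index $p$. The same is true for $y$. By the Chebotarev density theorem, there is thus a prime $q\in\mathcal P_n$, not dividing $Q$, at which both $x$ and $y$ are locally non-zero.

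Since $y$ is non-zero at $q$, global duality shows that $\mathcal S_Q$ does not grow when the condition at $q$ is relaxed. Hence $\mathcal S_{Qq}$ consists of the classes in $\mathcal S_Q$ that vanish at $q$, and it does not contain $x$. Start with any one prime of $\mathcal P_n$, which increases the dimension of $\mathcal S_1$ by at most one, and repeat this step. We reach a product $Q_n>1$ of at most $\dim\mathcal S_1+2$ primes with $\mathcal S_{Q_n}^*=0$.

The deformation problem for $Q_n$ is then unobstructed, so $\rho\bmod p^n$ lifts to a representation over $\Z_p$ satisfying the same local conditions. This lift is semistable, and it comes from a newform $g_n$ of weight two and trivial character by \cite{Wil95,TW95}. The level of $g_n$ divides $NQ_n$, and it is divisible by $N$ since $\overline\rho$ is ramified at each $\ell\mid N$. It is also divisible by each $q\mid Q_n$, since otherwise $a_q(g_n)=1+q$ would violate the Weil bound.

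The congruence of Hecke eigenvalues is clear at primes not dividing $pNQ_n$. For $\ell\mid N$ the eigenvalues of $f$ and $g_n$ are $\pm1$, and both can be read off from the inertia coinvariants of $\overline\rho$, so they agree. Finally, the number of prime factors of $Q_n$ is bounded and so takes some value $m$ infinitely often. A pair $(Q_n,g_n)$ also serves for every smaller $n$, which completes the proof.
\end{proof}

The function $L_g$ is constructed on a definite unitary group which depends on $g$, so its congruence properties are not visible from the definition. We obtain them from Hida's $p$-adic Rankin method \cite{Hid88}. The point is that the denominator can be chosen independently of the level of $g$.

\begin{prop}\label{prop:congruence}
There is a non-zero $A\in\Frac(\Lambda^\ur)$ such that $AL_f\in\Lambda$ and, for every $n$, the element $A\,P_{Q_n}(g_n)L_{g_n}$ lies in $\Lambda$ and satisfies
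\[
A\,P_{Q_n}(g_n)\,L_{g_n}\equiv A\,P_{Q_n}(f)\,L_f\pmod{p^n\Lambda}.
\]
\end{prop}

\begin{proof}
Write $e(z)=\exp(2\pi iz)$ and $M=Dc^2$.

\emph{Step 1: a dense set of characters.}
Let $\Gamma_1$ be the Galois group of the $\Z_p$-extension of $K$ unramified outside $\fpb$, and $\Gamma_2$ that of the cyclotomic $\Z_p$-extension. The second extension is totally ramified at $\fp$, so $\Gamma\simeq\Gamma_1\times\Gamma_2$. Let $\mathcal T$ be the set of characters $\tau=\tau_1\tau_2$ such that
\begin{itemize}
\item $\nu=\chi\tau_1$ is a Hecke character of type $(0,6)$ and conductor $c\fpb^{\,r}$,
\item $\tau_2(\fa)=\eta(\Nm\fa)\Nm\fa$ for a Dirichlet character $\eta$ of conductor $p^s$, and
\item $r\geq2s\geq2$.
\end{itemize}
There are infinitely many $\tau_2$, and infinitely many $\tau_1$ for each of them. So $\mathcal T$ is Zariski dense. For $\tau\in\mathcal T$ the character $\lambda=\chi\tau$ has type $(-1,5)$, and the Euler product for $L(g/K,\lambda,1)$ converges absolutely.

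The character $\lambda_{\fpb}$ is ramified, while $\pi_{g,p}$ is unramified with trivial central character. Thus the factor $\gamma_p$ in Theorem \ref{thm:CLW} is the square of the $\varepsilon$-factor of $\lambda_{\fpb}^{-1}$. We conclude that
\begin{equation}\label{eq:C1}
L_g(\tau)=C_1(\tau)\,L^{(p)}(g/K,\lambda,1)\qquad(\tau\in\mathcal T),
\end{equation}
where $C_1(\tau)\neq0$ does not depend on the allowable form $g$.

\emph{Step 2: the Rankin integral.}
The theta series
\[
\theta(z)=\sum_{(\fa,\,c\fp)=1}\nu(\overline\fa)^{-1}e(\Nm\fa\cdot z)
\]
is a newform of weight $7$ and level $Mp^r$. It is ordinary, since its $p$-th coefficient is the unit $\nu(\fp)^{-1}$. Its character is $\psi\eta^2$, where $\psi$ is the primitive Dirichlet character modulo $Dp^r$ determined by
\begin{equation}\label{eq:psi}
\psi(d)\,d^4=\Big(\frac{-D}{d}\Big)\,\tau(d\cO_K)^{-1}\qquad(d>0,\ p\nmid d).
\end{equation}
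Consider the Eisenstein series of weight $5$
\[
\mathcal E(z)=\tfrac12L(-4,\psi)+\sum_{j\geq1}\Big(\sum_{d\mid j}\psi(d)d^4\Big)e(jz)
=C_\psi\sum_{(a,b)\neq(0,0)}\frac{\overline\psi(b)}{(Dp^raz+b)^5},
\]
where $C_\psi\neq0$ \cite[\S7.1]{Miy89}. For $t$ prime to $pM$, M\"obius inversion gives
\[
\mathcal E_t(z):=\sum_{d\mid c^2t}\mu(d)\overline\psi(d)d^{-5}\,\mathcal E(c^2tz/d)
=C_\psi\sum_{\substack{(a,b)\\(b,\,Mtp)=1}}\frac{\overline\psi(b)}{(Mtp^raz+b)^5}.
\]
The constant $C_\psi$ is the same for all $t$.

Let $\phi=\sum a_j(\phi)e(jz)\in S_2(\Gamma_0(t))$. Its twist $\phi\otimes\eta$ has level dividing $tp^r$, since $r\geq2s$. Using Petersson products that are not divided by the volume, put
\[
H_t(\phi,\tau)=\frac{\langle(\phi\otimes\eta)\,\mathcal E_t,\ \theta\rangle_{\Gamma_0(Mtp^r)}}{\langle\theta,\theta\rangle_{\Gamma_0(Mp^r)}} .
\]
We unfold the integral as in \cite{Shi76}, and use $\overline{\nu(\fa)^{-1}}=\nu(\fa)\Nm\fa^6$. The result is
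\[
H_t(\phi,\tau)=C_2(\tau)\,L^{(Mtp)}(5,\overline\psi)\sum_{(\fa,\,cp)=1}a_{\Nm\fa}(\phi)\,\lambda(\fa)\,\Nm\fa^{-1},
\]
where $C_2(\tau)\neq0$ depends on neither $\phi$ nor $t$.

Now let $g$ be allowable and $Q$ a square-free product of inert primes not dividing $pc$. Let $g^{[Q]}$ be obtained from $g$ by deleting the coefficients with index not prime to $Q$, and take $t=\mathrm{lcm}(N_g,Q^2)$. Rankin's Euler product identity \cite[Lemma 1]{Shi76} turns the last formula into
\begin{equation}\label{eq:C2}
H_t(g^{[Q]},\tau)=C_2(\tau)\,L^{(pQ)}(g/K,\lambda,1).
\end{equation}

\emph{Step 3: interpolation.}
Suppose that $\phi$ has coefficients in $\cO$. The forms $\phi\otimes\eta$ are the values of a measure on $\Gamma$ with values in $p$-adic cusp forms over $\cO$. The forms $\mathcal E_t$ are likewise the values of the Eisenstein measure, by \eqref{eq:psi}. Their constant terms are given by a Kubota--Leopoldt function, which is integral because $\psi$ is ramified at the primes dividing $D$. Multiply the two measures, take the trace from tame level $Mt$ to tame level $M$, and apply the ordinary projector. The trace is an unnormalized sum of translates at primes different from $p$, so it preserves integrality of $q$-expansions \cite[\S1]{Hid88}. We obtain an ordinary cusp form $\mathbf F_t(\phi)$ of tame level $M$ with coefficients in $\Lambda$. It is $\cO$-linear in $\phi$, and it is divisible by $p^n$ if $p^n$ divides $a_j(\phi)$ for all $j$ prime to $p$.

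The forms $\theta$ are the specializations of a primitive Hida family of tame level $M$ over $\cO[[\Gamma_1]]$. Let $\mathbf e$ be its idempotent in the ordinary Hecke algebra of tame level $M$ over $\Frac(\cO[[\Gamma_1]])$, and choose $0\neq\delta\in\cO[[\Gamma_1]]$ such that $\delta\mathbf e$ is integral \cite[\S4]{Hid88}. This choice involves neither $\phi$ nor $t$. Define $\mathbf H_t(\phi)\in\Lambda$ to be the first Fourier coefficient of $\delta\mathbf e\,\mathbf F_t(\phi)$.

As $\theta$ is a newform of level $Mp^r$, the Hecke projector onto $\theta$ at that level is the orthogonal projector. The trace is adjoint to the inclusion of forms of level $Mp^r$ in forms of level $Mtp^r$. Therefore
\begin{equation}\label{eq:interp}
\mathbf H_t(\phi)(\tau)=\delta(\tau)H_t(\phi,\tau)\qquad(\tau\in\mathcal T,\ \delta(\tau)\neq0).
\end{equation}

\emph{Step 4: conclusion.}
Put $A=\mathbf H_N(f)/L_f$. By \eqref{eq:C1}, \eqref{eq:C2} and \eqref{eq:interp}, we have $A(\tau)=\delta(\tau)C_2(\tau)/C_1(\tau)$ for all $\tau\in\mathcal T$ outside a proper Zariski closed set. In particular $A\neq0$. The same three formulas and the density of $\mathcal T$ give
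\[
\mathbf H_{NQ_n^2}\big(g^{[Q_n]}\big)=A\,P_{Q_n}(g)\,L_g\qquad\text{for }g=f\text{ and }g=g_n .
\]
By Proposition \ref{prop:approximation}, the coefficients of $g_n^{[Q_n]}-f^{[Q_n]}$ with index prime to $p$ are divisible by $p^n$. The congruence follows.
\end{proof}

Divisibility in $\cR$ involves an unspecified factor from $\cO^\ur[[X]]$. The next lemma shows that it is nevertheless a closed condition. Let $\fm$ and $\fm_+$ be the maximal ideals of $\Lambda^\ur$ and $\cO^\ur[[X]]$.

\begin{lem}\label{lem:limit}
Suppose that $U_n\to U$ and $Z_n\to Z$ in $\Lambda^\ur$ for the $\fm$-adic topology, with $U\neq0$. If $Z_n\in U_n\cR$ for all $n$, then $Z\in U\cR$.
\end{lem}

\begin{proof}
We may assume that $U_n\neq0$ for all $n$. Choose $0\neq h_n\in\cO^\ur[[X]]$ with $U_n\mid h_nZ_n$. The ring $\Lambda^\ur$ is factorial, and prime elements of $\cO^\ur[[X]]$ remain prime in it. We may thus replace $h_n$ by $\gcd(h_n,U_n)$ and assume that $h_n\mid U_n$. Take $d$ with $U\notin\fm^d$. For large $n$ we have $U_n\notin\fm^d$, and hence $h_n\notin\fm_+^d$.

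Consider the decreasing sequence of ideals
\[
J_k=\{h\in\cO^\ur[[X]]:hZ\in U\Lambda^\ur+\fm^k\}.
\]
For each $k$, the ideal $J_k$ contains $h_n$ for all large $n$, so $J_k\not\subset\fm_+^d$. By Chevalley's lemma \cite[Lemma 7]{Che43}, a decreasing sequence of ideals with zero intersection in a complete noetherian local ring eventually lies in any given power of the maximal ideal. So there is a non-zero $h\in\bigcap_kJ_k$. Krull's intersection theorem gives $hZ\in U\Lambda^\ur$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisibility}]
Let $\gamma\in\Gamma^+$ be the element with $(\epsilon\omega^{-1})(\gamma)=(u/\omega(u))^{-2}$. It is non-trivial, because $u$ is not a root of unity. For $q\mid Q_n$ we have
\[
P_q(f)=1-q^{-2}\big(a_q(f)^2-2q\big)\Psi(\Fr_q)+q^{-2}\Psi(\Fr_q)^2 .
\]
By Proposition \ref{prop:approximation}(1), $P_{Q_n}(f)$ therefore converges $\fm$-adically to
\[
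P=(1-\gamma)^m(1-u^{-2}\gamma)^m\neq0 .
\]

Let $z\in\Fitt_\Lambda(M_f^{\Sigma_0})$, and let $\Sigma_n$ be the set of primes dividing $pcNQ_n$. Lemma \ref{lem:selmer}(3) gives $P_{Q_n}(f)z\in\Fitt_\Lambda(M_f^{\Sigma_n})$. Fitting ideals commute with base change, so Lemma \ref{lem:selmer}(1) provides
\[
z_n\in\Fitt_\Lambda(M_{g_n}^{\Sigma_n})\quad\text{with}\quad z_n\equiv P_{Q_n}(f)\,z\pmod{p^n\Lambda}.
\]
The level of $g_n$ is divisible by an inert prime. Hence $z_n\in L_{g_n}\cR$, by Lemma \ref{lem:selmer}(2) and Theorem \ref{thm:CLW}(2).

Write $A=A_1/A_2$ with $A_1,A_2\in\Lambda^\ur$, and set
\[
U_n=A_1P_{Q_n}(g_n)L_{g_n},\qquad Z_n=A_1z_n .
\]
Since $P_{Q_n}(g_n)$ is a unit of $\cR$, we have $Z_n\in U_n\cR$. By Proposition \ref{prop:congruence}, the elements $U_n$ lie in $\Lambda^\ur$ and converge to $A_1PL_f\neq0$. The elements $Z_n$ converge to $A_1Pz$. Lemma \ref{lem:limit} gives $A_1Pz\in A_1PL_f\cR$, and so $z\in L_f\cR$.
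\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R$ be the localization of $\Lambda^-$ at $(Y)$. It is a discrete valuation ring with residue field $\Phi$. Put $\bV=\bT_{\mathrm{ac}}\otimes_{\Lambda^-}R$ and $\bV^+=\bT^+_{\mathrm{ac}}\otimes_{\Lambda^-}R$, so that $\bV/Y\bV=V\otimes\chi$.

For $v\nmid p$ the cohomology of $V\otimes\chi$ over $K_v$ vanishes in all degrees. Indeed, $E$ has finite torsion over every finite extension of $K_v$, and one concludes by local duality and the Euler characteristic formula. Hence $\RG(K_v,\bV)=0$. For $v\mid p$, the groups $\rH^0$ and $\rH^2$ of both graded pieces of $V\otimes\chi$ vanish, because the unit root of Frobenius is not a root of unity. Hence $\RG(K_v,\bV^+)$ and $\RG(K_v,\bV/\bV^+)$ are each isomorphic to $R[-1]$.

For $i,j\in\{0,1,2\}$, let $C(i,j)$ be the Selmer complex of $\bV$ over $G_{K,\Sigma_0}$ whose local conditions at $\fp$ and $\fpb$ are given by the members of rank $i$ and $j$ of the filtration $0\subset\bV^+\subset\bV$. Write $\rH^k(i,j)$ for its cohomology. These complexes are perfect and commute with reduction modulo $Y$. Complex conjugation inverts both $\chi$ and $\Gamma^-$, so it carries $\bV$ to $\Hom_R(\bV,R(1))$. It also exchanges $\fp$ and $\fpb$. Global duality \cite[Chapter 6]{Nek06} thus takes the form
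\begin{equation}\label{eq:duality}
\mathrm{RHom}_R\big(C(i,j),R\big)[-3]\simeq C(2-j,2-i).
\end{equation}
By Lemma \ref{lem:selmer}(1), we have $M_f^{\Sigma_0}\otimes_\Lambda R=\rH^2(0,2)$.

\begin{cor}\label{cor:lower}
$2\ord_{Y=0}\mathscr L\leq\mathrm{length}_R\,\rH^2(0,2)$.
\end{cor}

\begin{proof}
Let $z\in\Fitt_\Lambda(M_f^{\Sigma_0})$. In the factorial ring $S$, every non-zero element of $\cO^\ur[[X]]$ is a unit times a power of $X$. So Theorem \ref{thm:divisibility} gives $X^kz\in L_fS$ for some $k$. By Lemma \ref{lem:comparison}, $L_f$ lies in $S$ and is prime to $X$. Hence $z\in L_fS$, and setting $X=0$ gives $\ord_{Y=0}z(0,Y)\geq2\ord_{Y=0}\mathscr L$. The elements $z(0,Y)$ generate $\Fitt_R(\rH^2(0,2))$, so the inequality follows.
\end{proof}

It remains to compute this length under (dim1).

\begin{prop}\label{prop:length}
Assume {\rm(dim1)}. Then $\rH^1(1,1)$ is free of rank one over $R$, and the cokernel of
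\[
\mathrm{loc}_\fp:\rH^1(1,1)\to\rH^1(K_\fp,\bV^+)\simeq R
\]
has finite length $e$. Moreover $\mathrm{length}_R\,\rH^2(0,2)=2e$.
\end{prop}

\begin{proof}
The complex $C(1,1)\otimes_R^{\mathbf L}\Phi$ has $\rH^0=0$ and $\rH^1=\Sel(K,V\otimes\chi)$. By (dim1) and \eqref{eq:duality}, its cohomology is one-dimensional in degrees $1$ and $2$ and vanishes elsewhere. So $C(1,1)$ is represented by a complex $R\to R$ in degrees $1$ and $2$. Theorem \ref{thm:CH} shows that $\kappa\in\rH^1(1,1)$ and $\mathrm{loc}_\fp(\kappa)\neq0$. The differential must therefore vanish. Thus $\rH^1(1,1)\simeq\rH^2(1,1)\simeq R$, and $e$ is finite.

The exact sequence
\[
0\to\rH^1(0,1)\to\rH^1(1,1)\to\rH^1(K_\fp,\bV^+)\to\rH^2(0,1)\to\rH^2(1,1)\to0
\]
gives $\rH^1(0,1)=0$ and $\rH^2(0,1)\simeq R\oplus R/Y^e$. Applying \eqref{eq:duality}, we find
\[
\rH^1(1,2)\simeq R,\qquad\rH^2(1,2)\simeq R/Y^e .
\]
The cokernel of the inclusion $\rH^1(1,1)\subset\rH^1(1,2)$ is torsion, and it embeds in the free module $\rH^1(K_{\fpb},\bV/\bV^+)$. So this inclusion is an equality. The last assertion now follows from the exact sequence
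\[
\rH^1(1,2)\to\rH^1(K_\fp,\bV^+)\to\rH^2(0,2)\to\rH^2(1,2)\to0 .\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Write $\kappa=\beta\,\mathbf s$, where $\mathbf s$ generates $\rH^1(1,1)$ and $\beta\in R$. Theorem \ref{thm:CH}(4) gives
\[
\ord_{Y=0}\mathscr L\geq\ord_{Y=0}\beta+e,
\]
while Corollary \ref{cor:lower} and Proposition \ref{prop:length} give $\ord_{Y=0}\mathscr L\leq e$. Hence $\beta$ is a unit and $\kappa$ generates $\rH^1(1,1)$. Since $\rH^1(1,1)/Y\rH^1(1,1)$ injects into $\Sel(K,V\otimes\chi)$, the specialization of $\kappa$ at $Y=0$ is non-zero. By Theorem \ref{thm:CH}(3), the point $y_\chi$ is non-torsion. The other conclusions are \eqref{eq:GZ} and \eqref{eq:BD}. \qed

\begin{thebibliography}{CLW22}

\bibitem[BCK21]{BCK21}
A.~Burungale, F.~Castella, and C.-H.~Kim, \emph{A proof of Perrin-Riou's Heegner point main conjecture}, Algebra Number Theory \textbf{15} (2021), 1627--1653.

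\bibitem[BCS25]{BCS25}
A.~Burungale, F.~Castella, and C.~Skinner, \emph{Base change and Iwasawa main conjectures for $\mathrm{GL}_2$}, Int. Math. Res. Not. IMRN (2025).

\bibitem[BD90]{BD90}
M.~Bertolini and H.~Darmon, \emph{Kolyvagin's descent and Mordell--Weil groups over ring class fields}, J. Reine Angew. Math. \textbf{412} (1990), 63--74.

\bibitem[BDP13]{BDP13}
M.~Bertolini, H.~Darmon, and K.~Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013), 1033--1148.

\bibitem[BT20]{BT20}
A.~Burungale and Y.~Tian, \emph{$p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, Invent. Math. \textbf{220} (2020), 211--253.

\bibitem[BT26]{BT26}
A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, preprint, arXiv:2612.09147.

\bibitem[Cas24]{Cas24}
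F.~Castella, \emph{Tamagawa number conjecture for CM modular forms and Rankin--Selberg convolutions}, arXiv:2407.11891.

\bibitem[CH18]{CH18}
F.~Castella and M.-L.~Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. \textbf{370} (2018), 567--628.

\bibitem[Che43]{Che43}
C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. (2) \textbf{44} (1943), 690--708.

\bibitem[CLW22]{CLW22}
F.~Castella, Z.~Liu, and X.~Wan, \emph{Iwasawa--Greenberg main conjecture for nonordinary modular forms and Eisenstein congruences on $\mathrm{GU}(3,1)$}, Forum Math. Sigma \textbf{10} (2022), e110.

\bibitem[CS26]{CS26}
F.~Castella and T.~Sano, \emph{On the equivariant Heegner point main conjecture and refined conjectures of Birch--Swinnerton-Dyer type}, preprint, arXiv:2611.34704.

\bibitem[CST14]{CST14}
L.~Cai, J.~Shu, and Y.~Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

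\bibitem[DDT97]{DDT97}
H.~Darmon, F.~Diamond, and R.~Taylor, \emph{Fermat's last theorem}, Elliptic curves, modular forms \& Fermat's last theorem, International Press, 1997, pp.~2--140.

\bibitem[GZ86]{GZ86}
B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem[Hid88]{Hid88}
H.~Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms. II}, Ann. Inst. Fourier (Grenoble) \textbf{38} (1988), no.~3, 1--83.

\bibitem[Hsi14]{Hsi14}
M.-L.~Hsieh, \emph{Special values of anticyclotomic Rankin--Selberg $L$-functions}, Doc. Math. \textbf{19} (2014), 709--767.

\bibitem[Kha04]{Kha04}
C.~Khare, \emph{Modularity of $p$-adic Galois representations via $p$-adic approximations}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004), 179--185.

\bibitem[Maz78]{Maz78}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

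\bibitem[Miy89]{Miy89}
T.~Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Nek06]{Nek06}
J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Nek07]{Nek07}
J.~Nekov\'a\v{r}, \emph{The Euler system method for CM points on Shimura curves}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol.~320, Cambridge University Press, 2007, pp.~471--547.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026, github.com/openai/math.

\bibitem[Ram02]{Ram02}
R.~Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. (2) \textbf{156} (2002), 115--154.

\bibitem[Shi76]{Shi76}
G.~Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. \textbf{29} (1976), 783--804.

\bibitem[Ski16]{Ski16}
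C.~Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. \textbf{283} (2016), 171--200.

\bibitem[Ski20]{Ski20}
C.~Skinner, \emph{A converse to a theorem of Gross, Zagier, and Kolyvagin}, Ann. of Math. (2) \textbf{191} (2020), 329--354.

\bibitem[SU14]{SU14}
C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014), 1--277.

\bibitem[Swe]{Swe}
N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

\bibitem[Tay03]{Tay03}
R.~Taylor, \emph{On icosahedral Artin representations. II}, Amer. J. Math. \textbf{125} (2003), 549--566.

\bibitem[TW95]{TW95}
R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem[Wan19]{Wan19}
X.~Wan, \emph{Iwasawa theory for $\mathrm{U}(r,s)$, Bloch--Kato conjecture and functional equation}, arXiv:1908.07205.

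\bibitem[Wan21]{Wan21}
X.~Wan, \emph{Heegner point Kolyvagin system and Iwasawa main conjecture}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021), 104--120.

\bibitem[Wil95]{Wil95}
A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\bibitem[Zha01]{Zha01}
S.-W.~Zhang, \emph{Gross--Zagier formula for $\mathrm{GL}_2$}, Asian J. Math. \textbf{5} (2001), 183--290.

\bibitem[Zha14]{Zha14}
W.~Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014), 191--253.

\end{thebibliography}

\end{document}
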